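\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{Dimension of diagram groups and interaction complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the geometric, cohomological and asymptotic dimensions of any diagram group are equal to the supremum $n$ of the ranks of its free abelian subgroups. This settles a problem of Guba and Sapir. When $n$ is finite, the group has an explicit $n$-dimensional classifying space, and it acts freely on a product of $n$ trees. We also give a closed formula for Betti numbers, which shows that diagram groups over finite presentations of finite semigroups have rational Poincar\'e series. No presentation is assumed to be complete.
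\end{abstract}

\section{Main results}\label{sec:main}

Let $\mathcal P=\langle X\mid R\rangle$ be a semigroup presentation, finite or not. Each relation $r\in R$ has two sides $r^0$ and $r^1$, which are non-empty words in $X$. The \emph{Squier complex} $S$ of $\mathcal P$ has one $k$-cube for each word in the alphabet $X\sqcup R$ with exactly $k$ letters from $R$. The two faces of a cube in its $i$-th direction are obtained by replacing the $i$-th of those letters by its sides.

Every cube $c$ has a value $[c]$ in the monoid $M$ presented by $\mathcal P$, where $[r]=[r^0]=[r^1]$. We drop the brackets when it is clear that a product is taken in $M$. The cubes of value $x$ form a component $S_x$ of $S$, and
\[
D_x:=\pi_1(S_x)
\]
is the \emph{diagram group} of $\mathcal P$ at $x$. Throughout, we fix $w\in M$ and put $G=D_w$. Relations may be repeated or have equal sides. Diagram groups of directed $2$-complexes are therefore included, since identifying all vertices of such a complex does not change them \cite[Section~2]{GS06}.

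Diagram groups include Thompson's group $F$, the wreath product $\Z\wr\Z$, the pure planar braid groups and many right-angled Artin groups; see \cite{GS97,Gsurvey}. Farley \cite{Farley} proved that $S_w$ is aspherical. Its dimension, however, can be much larger than the geometric dimension $\gd G$ or the cohomological dimension $\cd G$. Both are bounded below by the \emph{algebraic dimension} $\ad G$, the supremum of the integers $k$ such that $\Z^k$ embeds in $G$.

Guba and Sapir \cite[Section~9]{GS06} constructed a minimal classifying space for $G$ when $\mathcal P$ is \emph{complete}, that is, terminating and confluent as a rewriting system. In that case they proved that $\gd G=\cd G=\ad G$ \cite[Theorems~9.12 and~9.13]{GS06} and that, under finiteness assumptions, the Poincar\'e series of $G$ is rational. Completing a presentation changes its diagram groups, so these results do not carry over to the general case. Whether completeness is needed was left open \cite[Problem~9.15]{GS06}. Genevois \cite{Gfree} gave a partial answer by proving that any diagram group without $\Z^2$ subgroups is free. To our knowledge, the problem has remained open in every finite algebraic dimension greater than one.

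Our first theorem solves it, and also determines the asymptotic dimension.

\begin{theorem}\label{thm:dim}
Every diagram group $G$ satisfies
\[
\ad G=\cd G=\gd G=\asdim G.
\]
\end{theorem}

In particular, the Eilenberg--Ganea conjecture holds for diagram groups.

Completeness can be removed from the rationality theorem as well. Call $\sigma\in M\sqcup X\sqcup R$ a \emph{factor} of $w$ if $w=a\sigma b$ for some $a,b\in M$. There are only finitely many factors if $\mathcal P$ is a finite presentation of a finite semigroup, if $w$ is a path in a finite directed $2$-complex with finitely many homotopy classes of paths, or if $S_w$ is finite. When there are finitely many factors, put $\theta(1)=0$ and, for a factor $x\in M\setminus\{1\}$,
\[
\theta(x):=1-\card\{(a,e)\in M\times X: ae=x\}+\card\{(a,r)\in M\times R: ar=x\}.
\]

\begin{theorem}\label{thm:betti}
Assume that $w$ has finitely many factors. Then $\theta\geq0$, and $H_k(G;\Z)$ is free abelian of rank
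\begin{equation}\label{eq:betti}
\sum_{x_1\cdots x_ky=w}\theta(x_1)\cdots\theta(x_k),
\end{equation}
where $(x_1,\ldots,x_k,y)\in M^{k+1}$. The Poincar\'e series of $G$ is rational. If $S_w$ is finite, it is a polynomial of degree $\ad G$.
\end{theorem}

The complex that we use for Theorem~\ref{thm:dim} resembles, and takes its terminology and notation from, the description of tree braid groups by Gonz\'alez and Hoekstra-Mendoza \cite{GH}, which builds on the gradient field of Farley and Sabalka \cite{FS}. There, a critical cube consists of moves at distinct essential vertices of the tree, together with local information about the regions between them. Its dual is a cup product of interacting one-dimensional classes, and two classes at the same essential vertex multiply to zero. A semigroup presentation comes with no essential vertices. A similar role is played by the drops of the \emph{rank}
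\[
\rho(x):=\sup\{k\geq1: x=x_1\cdots x_k \text{ in $M$, with } D_{x_i}\neq1 \text{ for all } i\},
\]
where $\sup\varnothing=0$.

\begin{definition}[The interaction complex $K_w$]\label{def:K}
Assume $\rho(w)<\infty$.
\begin{itemize}
\item[(a)] In a cube $c'\sigma c''$ of $S_w$, the displayed occurrence of the letter $\sigma\in X\sqcup R$ is \emph{essential} if $\rho(\sigma c'')>\rho(c'')$.
\item[(b)] Write a cube of $S_w$ as $c=c_0\sigma_1c_1\cdots\sigma_kc_k$, where $\sigma_1,\ldots,\sigma_k$ are its essential letters. The possibly empty words $c_i$ are the \emph{gaps} of $c$. The \emph{local information} of $c$ is the sequence
\[
\nu(c):=\{x_0\mid\sigma_1,x_1\mid\cdots\mid\sigma_k,x_k\},\qquad x_i=[c_i].
\]
\item[(c)] The complex $K_w$ has one cube for each sequence of the form $\nu(c)$, with one direction for each $\sigma_i$ that lies in $R$. Its faces in that direction are obtained by applying $\nu$ to the corresponding faces of $c$.
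\end{itemize}
\end{definition}

We check in Section~\ref{sec:gaps} that these faces are well defined.

\begin{theorem}\label{thm:model}
If $\rho(w)=n<\infty$, then $K_w$ is an $n$-dimensional classifying space for $G$. It is finite whenever $S_w$ is.
\end{theorem}

\begin{example}
Let $\mathcal P$ have $m$ letters and one commutation relation for each pair of them, and let $w$ be the product of all the letters. Then $G$ is the pure planar braid group on $m$ strands. A factor of $w$ has non-trivial diagram group exactly when it has at least three letters. Thus $\dim K_w=\lfloor m/3\rfloor$, whereas $\dim S_w=\lfloor m/2\rfloor$.

For $m=5$, the essential letter of a vertex is the third one, so $K_w$ has $30$ vertices. It has $30$ edges given by relations in positions $2,3$, and $30$ given by relations in positions $3,4$. This recovers the known fact that $G$ is free of rank $31$.
\end{example}

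The possible drops of the rank, from $j$ to less than $j$, behave in cohomology like the essential vertices of a tree.

\begin{theorem}\label{thm:trees}
Assume $1\leq\rho(w)=n<\infty$. There are $G$-trees $T_1,\ldots,T_n$, with edge sets $E_1,\ldots,E_n$, and classes $\tau_j\in H^1(G;\Z[E_j])$ with the following properties.
\begin{itemize}
\item[(a)] The diagonal action of $G$ on $T_1\times\cdots\times T_n$ is free.
\item[(b)] Each cup square $\tau_j^2$ vanishes, while $\tau_1\cdots\tau_n\neq0$.
\item[(c)] For any $\Z G$-module $V$, every class in $H^n(G;V)$ is the image of $\tau_1\cdots\tau_n$ under a coefficient homomorphism $\Z[E_1]\otimes\cdots\otimes\Z[E_n]\to V$.
\end{itemize}
\end{theorem}

In contrast with \cite{GH}, constant coefficients do not suffice here; see Example~\ref{ex:cup}. We also obtain two group-theoretic consequences.

\begin{corollary}\label{cor:groups}
Let $G$ be a diagram group.
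\begin{itemize}
\item[(a)] If $G$ is finitely generated, then it has a finite-dimensional classifying space if and only if it does not contain $\Z\wr\Z$.
\item[(b)] If $G$ is a Poincar\'e duality group of dimension $n$, then $G\cong\Z^n$.
\end{itemize}
\end{corollary}

\begin{remark}
The closest earlier constructions are due to Genevois. The equality $\rho(w)=\ad G$, which our argument reproves, is deduced in \cite{Gfree} from \cite[Theorem~17]{GS99}. In \cite{Ghyp}, he embeds the universal cover of a finite-dimensional Squier complex in a product of trees. He also splits Squier complexes along the hyperplanes at which the diagram group of the prefix first becomes non-trivial. Up to reversing words, that splitting corresponds to our tree $T_1$. The new point here is to use all values of $\rho$ at once. This bounds the number of essential letters, and superadditivity of $\rho$ makes all gaps contractible.
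\end{remark}

\section{Preliminaries}\label{sec:prelim}

This section states the published results that we use and records the basic properties of the rank. Products of CW complexes carry the CW topology.

\subsection{Diagram groups and the rank}

The following facts hold for every presentation.
\begin{itemize}
\item[(D1)] The universal cover $\wS_x$ of $S_x$ is a CAT(0) cube complex \cite{Farley,GS06}. In particular, $S_x$ is aspherical, and it is contractible if $D_x=1$.
\item[(D2)] Concatenation $S_x\times S_y\to S_{xy}$ induces an injection $D_x\times D_y\to D_{xy}$ \cite[Section~3]{GS06}.
\item[(D3)] Diagram groups are bi-orderable \cite{GSorder}. Hence they are torsion-free, roots in them are unique, and their non-trivial finitely generated subgroups map onto $\Z$.
\end{itemize}

\begin{lemma}\label{lem:rank}
For $x,y\in M$:
\begin{itemize}
\item[(a)] $\rho(x)=0$ if and only if $D_x=1$;
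\item[(b)] $\rho(xy)\geq\rho(x)+\rho(y)$;
\item[(c)] $\rho(x)\leq\ad D_x$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x=x_1\cdots x_k$ with all $D_{x_i}\neq1$, then $D_x$ contains $\Z^k$ by (D2) and (D3). This gives (c) and one implication in (a). The factorization $x=x$ gives the other.

For (b), concatenate factorizations of $x$ and $y$. If exactly one of them has rank zero, absorb it into the adjacent factor of the other. That factor still has non-trivial group by (D2).
\end{proof}

\subsection{Hyperplanes and axes}\label{sub:axes}

A \emph{hyperplane} of a CAT(0) cube complex is a class of edges for the equivalence relation generated by being opposite in a square. Deleting these edges separates the $1$-skeleton into two components, and each deleted edge joins the two. An edge path is geodesic if and only if it crosses no hyperplane twice \cite{Sageev}.

An \emph{axis} of an automorphism is an invariant geodesic line in the $1$-skeleton on which it acts by a non-trivial translation. By Haglund's theorem \cite{Haglund}, if no power of an automorphism exchanges the two sides of a hyperplane, then the automorphism fixes a vertex or has an axis.

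Give an edge $arb$ of $S_w$, and each of its lifts, the \emph{label} $([a],r,[b])$, and orient it from $ar^0b$ to $ar^1b$. Opposite edges of a square have the same label and parallel orientations. Hyperplanes of $\wS_w$ therefore have $G$-invariant labels and orientations. Since $G$ acts freely on $\wS_w$, every non-trivial element of $G$ has an axis.

\subsection{Asymptotic dimension}\label{sub:asdim}

The asymptotic dimension of a group is the supremum of those of its finitely generated subgroups. For a countable group, it equals the asymptotic dimension in any proper left-invariant metric \cite{DS}. We have $\asdim\Z^k=k$, and trees have asymptotic dimension at most one. We use two theorems of Bell and Dranishnikov.
\begin{itemize}
\item[(A1)] \emph{Union theorem} \cite{BD01}. Let $Z=\bigcup Z_\alpha$, with $\asdim Z_\alpha\leq m$ uniformly. Suppose that for each $s>0$ there is $W\subseteq Z$ with $\asdim W\leq m$ such that the sets $Z_\alpha\setminus W$ are pairwise more than $s$ apart. Then $\asdim Z\leq m$.
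\item[(A2)] \emph{Hurewicz theorem} \cite{BD06}. Let $f\colon Y\to T$ be a Lipschitz map from a geodesic space. Suppose that, for each $s>0$, the preimages of balls of radius $s$ have asymptotic dimension at most $m$ uniformly. Then $\asdim Y\leq m+\asdim T$.
\end{itemize}
Uniformity is automatic for a family with finitely many isometry types.

\section{Collapsing the gaps}\label{sec:gaps}

Assume $\rho(w)=n<\infty$. By Lemma~\ref{lem:rank}(b), the ranks of the successive suffixes of a cube of $S_w$ form a non-increasing sequence from $n$ to $0$. Hence a cube has at most $n$ essential letters.

\begin{lemma}\label{lem:faces}
The complex $K_w$ is well defined. Forgetting the coordinates given by inessential relations defines a cellular map $q\colon S_w\to K_w$ that sends each cube $c$ onto $\nu(c)$.
\end{lemma}

\begin{proof}
Consider a face $c'r^\epsilon c''$ of a cube $c=c'rc''$. Whether a letter is essential depends only on that letter and on the value of the suffix following it. Thus the letters of $c'$ and $c''$ keep their status.

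If $r$ is inessential, then $\rho(r^\epsilon c'')=\rho(c'')$. By monotonicity no letter of $r^\epsilon$ is essential, so the face has local information $\nu(c)$.

If $r$ is essential, the essential letters of $r^\epsilon$ are determined by $r^\epsilon$ and $[c'']$. The new gaps are products of old gaps and subwords of $r^\epsilon$. The local information of the face is therefore determined by $\nu(c)$, the chosen direction and $\epsilon$. Its essential relations are the remaining essential relations of $c$, in the same order.

It follows that faces in $K_w$ are well defined and inherit the cubical face identities from $S_w$. The two cases also show that the coordinate projections agree on faces.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $\nu=\{x_0\mid\sigma_1,x_1\mid\cdots\mid\sigma_k,x_k\}$ be a cube of $K_w$, and put $C_\nu:=S_{x_0}\times\cdots\times S_{x_k}$.
\begin{itemize}
\item[(a)] The rule $(c_0,\ldots,c_k)\mapsto c_0\sigma_1c_1\cdots\sigma_kc_k$ is a bijection from the cubes of $C_\nu$ to the cubes of $S_w$ with local information $\nu$.
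\item[(b)] $C_\nu$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y_i=\sigma_{i+1}x_{i+1}\cdots\sigma_kx_k\in M$, with $y_k=1$. Since $\nu$ is the local information of some cube,
\begin{equation}\label{eq:gaps}
\rho(x_iy_i)=\rho(y_i)\quad(0\leq i\leq k),\qquad
\rho(\sigma_ix_iy_i)>\rho(x_iy_i)\quad(1\leq i\leq k).
\end{equation}
Take any cubes $c_i$ of $S_{x_i}$. For each suffix $c'$ of $c_i$ we have
\[
\rho(y_i)\leq\rho(c'y_i)\leq\rho(x_iy_i)=\rho(y_i).
\]
So no letter of $c_i$ is essential in $c_0\sigma_1c_1\cdots\sigma_kc_k$. Each displayed $\sigma_i$ is essential by~(\ref{eq:gaps}). Thus this cube has local information $\nu$, and the $c_i$ are recovered as its gaps. Conversely, every cube with local information $\nu$ has this form. This proves (a).

Lemma~\ref{lem:rank}(b) and~(\ref{eq:gaps}) give
\[
\rho(x_i)+\rho(y_i)\leq\rho(x_iy_i)=\rho(y_i)\leq n.
\]
Since $n$ is finite, $\rho(x_i)=0$. Hence $D_{x_i}=1$, and $S_{x_i}$ is contractible by (D1).
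\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $K^{(d)}$ be the $d$-skeleton of $K_w$. Let $F_d\subseteq S_w$ be the subcomplex of cubes with at most $d$ essential relations. Thus $F_{-1}=\varnothing$, $F_n=S_w$ and $K^{(n)}=K_w$.

For each $d$-cube $\nu$ of $K_w$, concatenation gives a map $C_\nu\times[0,1]^d\to F_d$, in which the last $d$ coordinates are those of the essential relations. It sends $C_\nu\times\partial[0,1]^d$ into $F_{d-1}$. By Lemma~\ref{lem:gaps}(a), it identifies the remaining open cubes with the open cubes of local information $\nu$. Consequently,
\[
F_d=F_{d-1}\cup\coprod_\nu\bigl(C_\nu\times[0,1]^d\bigr)
\qquad\text{and}\qquad
K^{(d)}=K^{(d-1)}\cup\coprod_\nu[0,1]^d,
\]
with attachments along $C_\nu\times\partial[0,1]^d$ and $\partial[0,1]^d$, respectively.

On the attached pieces, $q$ is induced by the projections
\[
C_\nu\times[0,1]^d\to[0,1]^d,\qquad
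C_\nu\times\partial[0,1]^d\to\partial[0,1]^d.
\]
Both are homotopy equivalences by Lemma~\ref{lem:gaps}(b). The gluing lemma for CW pairs shows, by induction on $d$, that $q\colon F_d\to K^{(d)}$ is a homotopy equivalence.

So $K_w$ is a classifying space for $G$ by (D1), and it is finite if $S_w$ is. Finally, Lemma~\ref{lem:rank}(c) gives
\begin{equation}\label{eq:chain}
n\leq\ad G\leq\cd G\leq\gd G\leq\dim K_w\leq n,
\end{equation}
so $\dim K_w=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim} (first part)]
If $\rho(w)=\infty$, then $G$ contains $\Z^k$ for every $k$, and all four dimensions are infinite. Otherwise~(\ref{eq:chain}) gives $\ad G=\cd G=\gd G=\rho(w)$. Since $\ad G\leq\asdim G$, only the bound $\asdim G\leq\rho(w)$ remains. It is proved in Section~\ref{sec:large}.
\end{proof}

\section{Level trees and cup products}\label{sec:trees}

Assume $1\leq\rho(w)=n<\infty$. An edge or hyperplane with label $(a,r,b)$ is said to have \emph{level} $j$ if
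\[
\rho(b)<j\leq\rho(rb).
\]
An edge may have several levels. It has at least one exactly when its relation is essential. Let $E_j$ be the $G$-set of hyperplanes of $\wS_w$ of level $j$, for $1\leq j\leq n$. The next lemma is the counterpart of the fact that two moves at one essential vertex of a tree cannot interact.

\begin{lemma}\label{lem:levels}
Two directions of a cube never share a level.
\end{lemma}

\begin{proof}
It suffices to consider a square $arbr'c$. Every level of $r'$ is at most $\rho(r'c)$, and every level of $r$ is greater than $\rho(br'c)\geq\rho(r'c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Delete the open edges of level $j$ from the $1$-skeleton of $\wS_w$, and take the remaining components as the vertices of $T_j$. By Lemma~\ref{lem:levels}, the initial vertices of the edges of a hyperplane $J\in E_j$ all lie in one component, and so do their terminal vertices. Join these two components by an oriented edge $J$.

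The resulting graph $T_j$ is connected. An embedded cycle in it would lift to a closed edge path crossing some hyperplane exactly once, which is impossible. Hence $T_j$ is a tree, and $G$ acts on it preserving edge orientations. There is an equivariant cellular map $p_j\colon\wS_w\to T_j$. It projects a cube onto its direction of level $j$ if there is one, and onto a vertex otherwise.

Let $g\neq1$, and choose an axis of $g$. A fundamental segment of the axis projects to a loop in $S_w$ that represents the conjugacy class of $g$. Since $q$ is a homotopy equivalence, it cannot send this loop to a point. So the segment contains an edge of some level $j$.

The axis crosses no hyperplane twice. Its image under $p_j$ is therefore a line, on which $g$ acts by a non-trivial translation. Thus $g$ fixes no point of $T_j$, which proves (a). As edge orientations are preserved, $G$ also permutes the cells of $\Pi:=T_1\times\cdots\times T_n$ freely.

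Let $\tau_j$ be the class of the equivariant cochain
\[
p_{j*}\colon C_1(\wS_w)\to C_1(T_j)=\Z[E_j].
\]
It is a cocycle because $C_2(T_j)=0$. The cubical cup product of two $1$-cochains, evaluated on a square, is a signed sum of products of their values on edges in different directions. So $\tau_j^2=0$ by Lemma~\ref{lem:levels}.

Let $\Delta$ be the iterated cubical diagonal, and consider
\[
C_*(\wS_w)\xrightarrow{\ \Delta\ }C_*(\wS_w)^{\otimes n}
\xrightarrow{\ p_{1*}\otimes\cdots\otimes p_{n*}\ }C_*(\Pi).
\]
This is an augmentation-preserving map between free $\Z G$-resolutions of $\Z$, and hence a chain homotopy equivalence. Its component in degree $n$ takes values in $C_n(\Pi)=\Z[E_1]\otimes\cdots\otimes\Z[E_n]$. Up to sign, it is the cocycle that defines $\tau_1\cdots\tau_n$.

Every class in $H^n(G;V)$ is represented by a $\Z G$-homomorphism $C_n(\Pi)\to V$, and (c) follows. Since $\cd G=n$, some such class is non-zero. Hence $\tau_1\cdots\tau_n\neq0$.
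\end{proof}

\begin{example}\label{ex:cup}
Cup-length with constant coefficients can be smaller than the dimension, even if $S_w$ is finite. Take $w=sambt$, with the relations
\[
s=s',\quad s'=s'',\quad s''=s,\qquad t=t',\quad t'=t'',\quad t''=t
\]
and
\[
\alpha_1\colon sa=sa',\qquad \alpha_2\colon am=a'm,\qquad
\beta_2\colon mb=mb',\qquad \beta_1\colon bt=b't.
\]
The complexes $S_s$, $S_{amb}$ and $S_t$ are circles, and their product is a torus $Q\subset S_w$. Since $\dim S_w=3$, we get $\cd G=3$.

The $3$-cubes outside $Q$ are $\lambda\alpha_2\beta_1$ and $\alpha_1\beta_2\mu$, where $\lambda$ is an edge of $S_s$ and $\mu$ is an edge of $S_t$. They collapse through the free faces $\lambda am\beta_1$ and $\alpha_1mb\mu$. Therefore $H^3(S_w;\Bbbk)\to H^3(Q;\Bbbk)$ is injective for every commutative ring $\Bbbk$. On the other hand,
\[
\partial\,(s\alpha_2\beta_1+\alpha_1\beta_2t-\alpha_1m\beta_1)
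=s(a'-a)\beta_2t-s\alpha_2(b'-b)t,
\]
and the right-hand side is the middle circle of $Q$. So every class in $H^1(G;\Bbbk)$ vanishes on that circle, and any product of three such classes is zero.
\end{example}

\section{Betti numbers}\label{sec:betti}

The cellular chain complex $C$ of $S$ is the free associative ring on $X\sqcup R$. Its differential is given by $\partial r=r^1-r^0$ and the graded Leibniz rule. Put $A=\Z M=H_0(C)$ and
\[
H_k:=H_k(C)=\bigoplus_{x\in M}H_k(D_x;\Z).
\]
Concatenation makes $H_k$ an $A$-bimodule.

In ring theory, $C$ is known as a Shafarevich complex, and Golod \cite{Golod} showed that, over a field, the homology of such a complex is generated in degrees $0$ and $1$. The next proposition is in the same spirit. Its case $k=0$ is the sequence of Kobayashi and Otto \cite{KO}. Tensor products are over $\Z$ unless indicated otherwise.

\begin{proposition}\label{prop:exact}
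For every presentation and every $k\geq0$, there is an exact sequence
\[
0\to H_{k+1}\to A\otimes\Z R\otimes H_k\to A\otimes\Z X\otimes H_k\to A\otimes H_k\to H_k\to0
\]
whose maps preserve the total value in $M$.
\end{proposition}

\begin{proof}
Let $\varepsilon\colon C\to A$ send a vertex to its value and every other cube to zero. Let $N$ be the kernel of the surjective chain map $A\otimes C\to A$, $a\otimes c\mapsto a\varepsilon(c)$. Then $H_k(N)\to A\otimes H_k$ is injective for $k=0$ and bijective for $k\geq1$.

For $a\in M$, $\sigma\in X\sqcup R$ and a cube $c$, put
\[
\langle a,\sigma,c\rangle:=a\otimes\sigma c-a\varepsilon(\sigma)\otimes c\in N.
\]
Together with the elements $a\otimes1$, these form a basis of $A\otimes C$, because the change of basis is unitriangular with respect to word length. The elements $a\otimes1$ map to a basis of $A$, so the $\langle a,\sigma,c\rangle$ form a basis of $N$.

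Those with $\sigma\in X$ span a subcomplex $N'\cong A\otimes\Z X\otimes C$. For a word $u$ in $X$, telescoping gives $a\otimes uc-a[u]\otimes c\in N'$. Since $[r^0]=[r^1]$, it follows that
\[
\partial\langle a,r,c\rangle=a\otimes(r^1-r^0)c-a\otimes r\,\partial c
\equiv-\langle a,r,\partial c\rangle \pmod{N'}.
\]
Hence $H_{k+1}(N/N')\cong A\otimes\Z R\otimes H_k$. The long exact sequence of $(N,N')$ now gives an exact sequence
\[
\begin{aligned}
A\otimes\Z X\otimes H_{k+1}\xrightarrow{\ i_{k+1}\ }A\otimes H_{k+1}
&\to A\otimes\Z R\otimes H_k\\
&\to A\otimes\Z X\otimes H_k\xrightarrow{\ i_k\ }A\otimes H_k,
\end{aligned}
\]
where $i_\ell(a\otimes e\otimes h)=a\otimes eh-ae\otimes h$. As $X$ generates the ring $A$, the cokernel of $i_\ell$ is $A\otimes_AH_\ell=H_\ell$. Applying this for $\ell=k$ and $\ell=k+1$ gives the stated sequence. Every map used preserves total value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
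Let $x\in M\setminus\{1\}$ be a factor of $w$. Form a graph whose vertices are the pairs $(a,e)\in M\times X$ with $ae=x$, and whose edges are the pairs $(a,r)\in M\times R$ with $ar=x$. If $r^\epsilon=u_\epsilon e_\epsilon$ with $e_\epsilon\in X$, the edge $(a,r)$ joins $(au_0,e_0)$ to $(au_1,e_1)$.

The rule $ue\mapsto([u],e)$ maps the vertices of $S_x$ onto the vertices of this graph, and sends adjacent vertices to adjacent or equal ones. So the graph is connected, and $\theta(x)$ is its first Betti number. In particular $\theta(x)\geq0$.

Now take the summand of value $x$ in Proposition~\ref{prop:exact}, for each factor $x\in M$ of $w$. Only factors of $w$ occur in it. By induction on $k$, each $H_k(D_x;\Z)$ is therefore free abelian of some finite rank $b_k(x)$. Taking the alternating sum of ranks gives
\begin{equation}\label{eq:recursion}
\begin{aligned}
b_{k+1}(x)&=\sum_{ary=x}b_k(y)-\sum_{aey=x}b_k(y)+\sum_{ay=x}b_k(y)-b_k(x)\\
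&=\sum_{zy=x}\theta(z)\,b_k(y),
\end{aligned}
\end{equation}
where $a,y,z\in M$, $e\in X$ and $r\in R$. Since $b_0(y)=1$, iteration yields~(\ref{eq:betti}).

Equation~(\ref{eq:recursion}) has the form $b_{k+1}=\Theta b_k$ for a finite matrix $\Theta$ independent of $k$. Hence $\sum_k b_kt^k=(I-t\Theta)^{-1}b_0$ is a vector of rational functions.

Finally, suppose that $S_w$ is finite, and put $n=\rho(w)=\ad G$. Theorem~\ref{thm:model} gives $b_k(w)=0$ for $k>n$. If $n\geq1$, write $w=w_1\cdots w_n$ with all $D_{w_i}\neq1$. Every factor $x\in M$ of $w$ has a finite Squier complex, so $D_x\neq1$ implies $b_1(x)>0$ by (D3). By~(\ref{eq:recursion}), we can write $w_1=x_1y_1$ with $\theta(x_1)>0$. Next, $D_{y_1w_2}\neq1$ by (D2), so $y_1w_2=x_2y_2$ with $\theta(x_2)>0$. Continuing, we find a positive term in~(\ref{eq:betti}) for $k=n$. No term is negative, so $b_n(w)>0$.
\end{proof}

\begin{example}
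For $\langle x\mid x=x^2\rangle$ we have $M=\{1,x\}$ and $\theta(x)=1$. Formula~(\ref{eq:betti}) gives the familiar value $b_k(F)=2$ for $k\geq1$. Adding the relation $x=x$ changes $\theta(x)$ to $3$ and gives $b_k=2\cdot3^k$, in agreement with \cite[Section~9]{GS06}.
\end{example}

\section{Asymptotic dimension and wreath products}\label{sec:large}

The next argument follows the one used by Bell and Dranishnikov for groups acting on trees. We give it in full because our vertex stabilizers need not be finitely generated.

\begin{proof}[Proof of Theorem~\ref{thm:dim} (conclusion)]
Let $\rho(w)=n<\infty$. We show by induction on $j$ that a subgroup $H\leq G$ acting freely on $T_1\times\cdots\times T_j$ has $\asdim H\leq j$. By Theorem~\ref{thm:trees}(a), the case $j=n$ finishes the proof. For $j=0$ the group $H$ is trivial.

For $j>0$ we may assume that $H$ is finitely generated. The stabilizer $H_v$ of a vertex $v$ of $T_j$ acts freely on $T_1\times\cdots\times T_{j-1}$, so $\asdim H_v\leq j-1$.

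Subdivide a locally finite Cayley graph $Y$ of $H$ so that there is an equivariant map $f\colon Y\to T_j$ taking vertices to vertices, and edges to edges or vertices. The tree $T=f(Y)$ has finitely many $H$-orbits of vertices. For a vertex $v$ of $T$, let $Y_v$ be the set of vertices of $Y$ over $v$, with the metric induced from $Y$. It is a finite union of $H_v$-orbits, so $\asdim Y_v\leq j-1$. The sets $Y_v$ have finitely many isometry types.

Fix a vertex $o$ of $T$, and put $B_k(o)=\bigcup_{d(o,v)\leq k}Y_v$. Any path in $Y$ between two different sets $Y_v$ with $d(o,v)=k+1$ meets $B_k(o)$. After the $s$-neighbourhood of $B_k(o)$ is removed, these sets are therefore more than $s$ apart. By (A1) and induction on $k$, we get $\asdim B_k(o)\leq j-1$ for all $k$.

For fixed $k$, the sets $B_k(o)$ again have finitely many isometry types. The preimage of a ball of $T$ lies in the $1$-neighbourhood of one of them, with $k$ depending only on the radius. Now (A2) gives $\asdim H=\asdim Y\leq j$.
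\end{proof}

The last lemma makes no assumption on $\rho(w)$.

\begin{lemma}\label{lem:labels}
Two freely homotopic edge loops in $S_w$ that are not null-homotopic have a label in common.
\end{lemma}

\begin{proof}
Let both loops represent the conjugacy class of $g\neq1$. Choose a label that occurs on an axis of $g$, and a vertex $v'$ of that axis. At least $k$ hyperplanes with this label separate $v'$ from $g^kv'$.

Either loop lifts to a path from some vertex $v$ to $gv$, so its $k$-th power lifts to a path from $v$ to $g^kv$. If $k>2d(v,v')$, one of the hyperplanes above separates $v$ from $g^kv$. The chosen label therefore occurs in the loop.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
(a) A group containing $\Z\wr\Z$ has infinite algebraic dimension. Conversely, suppose that $G$ is finitely generated and $\gd G=\infty$. Then $\rho(w)=\infty$ by Theorem~\ref{thm:model}.

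Represent a finite generating set by edge loops, and let $L$ be the finite set of their labels. By Lemma~\ref{lem:labels}, every edge loop that is not null-homotopic has a label in $L$. Put $m=2\card L+1$. Merging factors if necessary, write $w=x_1\cdots x_m$ with all $D_{x_i}\neq1$. By (D2), a non-trivial loop of $S_{x_i}$ gives a non-trivial loop of $S_w$. Hence there are factorizations $x_i=a_ir_ib_i$ with
\[
(x_1\cdots x_{i-1}a_i,\ r_i,\ b_ix_{i+1}\cdots x_m)\in L.
\]
Two odd indices $i<j$ give the same label. Put
\[
u=x_1\cdots x_{i-1}a_i,\qquad
z=r_ib_ix_{i+1}\cdots x_{j-1}a_j,\qquad
v=r_jb_jx_{j+1}\cdots x_m.
\]
Then $uz=u$, $zv=v$ and $uv=w$ in $M$. Moreover $D_z\neq1$, since $x_{i+1}$ is a factor of $z$. These conditions are the criterion of Guba and Sapir \cite{GS99} for $G$ to contain $\Z\wr\Z$. We recall why they suffice.

Regard $u,z,v$ as words. Choose a path $\alpha$ from $u$ to $uz$, a path $\beta$ from $zv$ to $v$, and a non-trivial loop $\gamma$ at $z$. Writing $*$ for composition of paths, set
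\[
\alpha_k=\alpha*\alpha z*\cdots*\alpha z^{k-1},\qquad t=\alpha v*u\beta,
\]
and, for $0\leq\ell<k$,
\[
g_\ell=\alpha_kv*uz^{k-1-\ell}\gamma z^\ell v*(\alpha_kv)^{-1}.
\]
Paths acting on disjoint subwords commute up to homotopy. So the class $g_\ell$ does not depend on $k$, and $t*\alpha_kv\simeq\alpha_{k+1}v*uz^k\beta$. It follows that $tg_\ell t^{-1}=g_{\ell+1}$.

By (D2) and (D3), $g_0,\ldots,g_{k-1}$ is a basis of a free abelian group for every $k$. Thus the conjugates $t^\ell g_0t^{-\ell}$, $\ell\in\Z$, commute and are independent, and $\langle g_0,t\rangle\cong\Z\wr\Z$.

(b) We have $\cd G=n$, so $G$ contains $\Z^n$ by Theorem~\ref{thm:dim}. By Strebel's theorem \cite{Strebel}, a subgroup of infinite index in an $n$-dimensional Poincar\'e duality group has cohomological dimension less than $n$. Hence $\Z^n$ has finite index in $G$, and any $g,h\in G$ have commuting powers $g^k,h^k$ with $k\geq1$. Uniqueness of roots shows first that $g$ commutes with $h^k$, and then that $g$ commutes with $h$. So $G$ is torsion-free abelian and contains $\Z^n$ with finite index. Therefore $G\cong\Z^n$.
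\end{proof}

\end{document}
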